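\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\def\O{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SI}{SI}
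\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Determinantal generators of Cox rings]
{Determinantal generators for Cox rings\\ of resolutions of threefold quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G\subset SL(3,\C)$ be a finite group. We prove that the sections of any line bundle on a crepant resolution of $\C^3/G$ are spanned by the determinants of $G$-equivariant polynomial matrices of one fixed shape. Hence generators of the ring of semi-invariants of the McKay quiver give generators of the Cox ring. We deduce a formula for generators of the Cox rings of minimal models of all three-dimensional quotient singularities, and of all four-dimensional ones given by a reducible representation. The proof uses no classification of groups. It is a statement about crepant resolutions of threefolds which carry a tilting bundle.
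\end{abstract}

\maketitle

%%%--------------------------------------------------------------%%%

\section{Introduction}

The Cox ring of a normal complex variety $X$ with finitely generated class group collects the sections of all its divisorial sheaves:
$$\Cox(X)=\bigoplus_{[D]\in\Cl(X)}\Gamma(X,\O_X(D)).$$
If $X$ is a minimal model of a quotient singularity $V/G$, then every minimal model of $V/G$ is a GIT quotient of $\Spec\Cox(X)$. A description of this ring in terms of $G$ is therefore a construction of all these models at once.

Donten-Bury~\cite{DB} found such a description for surfaces. She embedded $\Cox(X)$ in a Laurent polynomial ring over $\C[V]^{[G,G]}$, showed that it is generated by monomials and by lifts of three semi-invariants of $G$, and proposed to extend the method to higher dimensions. The embedding exists in general~\cite{DW,Ya1}. The problem is to say which semi-invariants have to be lifted. Generators of $\C[V]^{[G,G]}$ need not suffice, because a polynomial in them may vanish along an exceptional divisor to a higher order than its terms do.

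We solve this problem in dimension three. For representations $U$ and $W$ of $G$ of the same dimension put
$$\Det(U,W)=\operatorname{span}_{\C}\{\det\phi \mid \phi\colon V\to\Hom(U,W)\text{ polynomial and $G$-equivariant}\}.$$
This is a space of semi-invariants of $G$. Our first main result, Theorem~\ref{thm_quotient}, says that for every finite $G\subset SL(3,\C)$ and every line bundle $L$ on a crepant resolution $X$ of $\C^3/G$ there are $U$ and $W$ such that
$$\Gamma(X,L)=\Det(U,W).$$
Thus all the vanishing conditions along exceptional divisors are accounted for by the shape of a matrix. We derive this from Theorem~\ref{thm_tilting}, which concerns crepant resolutions of Gorenstein threefold singularities with a tilting bundle and involves no group.

The second main result, Theorem~\ref{thm_generators}, gives generators. For $G\subset SL(3,\C)$, take homogeneous generators of the ring of semi-invariants of the McKay quiver and restrict them to $V$. Their lifts, together with the equations of the exceptional divisors, generate $\Cox(X)$. After a change of the group by scalars, the same recipe works for minimal models of $V/G$ for every finite small $G\subset GL(3,\C)$. It also works in any dimension if $V$ is the sum of characters and of either one three-dimensional or two two-dimensional representations.

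In dimension three, Donten-Bury and Grab~\cite{DG} computed the Cox ring for reducible subgroups of $SL(3,\C)$ and for irreducible groups of orders $21$, $27$ and $54$. They pointed out that a general formula for generators in the irreducible case appears to be much harder. There are also algorithms which treat one group at a time~\cite{Ya1,DK,Sch}. Bellamy, Craw and Schedler~\cite{BCS} identify the Cox ring of a GIT quotient with the semi-invariants on the stable locus when the character group matches the Picard group. For $\C^3/G$ this covers resolutions with fibres of dimension at most one. By~\cite{CI,Ya2}, every projective crepant resolution of $\C^3/G$ is a moduli space of representations of the McKay quiver. This gives semi-invariants which generate some ample bundle on each resolution, whereas we need all sections of all line bundles.

The proof starts from a classical idea: a Cohen--Macaulay sheaf on a hypersurface gives a determinantal equation for it, see~\cite{Di,Be}. We apply it to a generic line bundle on a generic divisor $D\in|L|$. The new point is that the resulting matrix is generic among \emph{all} matrices of its shape. The reason is that the deformations of $D$ are given by $H^0(\omega_D)$ and those of the line bundle by $H^1(\O_D)$. Away from the central fibre these two spaces are each other's annihilators, which leaves no room for further deformations of the matrix. This is a local form of the duality familiar from Mukai's work~\cite{Mu} on sheaves on K3 surfaces.

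We do not determine the relations among the generators. Irreducible representations of dimension at least four also remain open, see Remark~\ref{rem_higher}.

\subsection{Outline of the paper}
Section~\ref{background} recalls the description of $\Cox(X)$ by valuations and the facts on tilting bundles which we need. In section~\ref{matrix} we construct a generic divisor, a generic line bundle on it, and the corresponding matrix. In section~\ref{determinants} we compute the deformations of this matrix and prove Theorem~\ref{thm_tilting}. The last section contains the applications to quotient singularities and two examples.

%%%--------------------------------------------------------------%%%

\section{The background material}\label{background}

We first translate the search for generators of the Cox ring into a question on valuations. Then we introduce the setting in which this question will be answered.

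\subsection{Valuations and Cox rings}

\begin{notation}
Let $g\in GL(V)$ have finite order. Choose coordinates $x_1,\ldots,x_n$ in which $g=\diag(e^{2\pi i a_1},\ldots,e^{2\pi i a_n})$ with $0\leq a_j<1$. We call the $a_j$ the \emph{exponents} of $g$ and put $\age(g)=\sum a_j$. By $\nu_g$ we denote the monomial valuation with $\nu_g(x_j)=a_j$.

For a character $\chi$ of a group $G\subset GL(V)$, the space of semi-invariants of weight $\chi$ is $\C[V]_\chi=\{f\mid f(gv)=\chi(g)f(v)\text{ for all }g\in G\}$. If $f$ is a nonzero rational semi-invariant of weight $\chi$ and $g\in G$ has finite order, then $\chi(g)=e^{2\pi i\nu_g(f)}$.
\end{notation}

Let $G\subset GL(V)$ be finite and small, that is, without pseudo-reflections. By a \emph{model} of $V/G$ we mean a normal variety $X$, proper and birational over $V/G$, whose exceptional prime divisors have discrepancy at most $0$. Crepant resolutions are models. By the negativity lemma, so are minimal models. The next lemma is essentially due to Ito and Reid~\cite{IR}.

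\begin{lem}\label{lem_IR}
If $E$ is an exceptional prime divisor on a model of $V/G$, then $\ord_E$ is the restriction of $\nu_g$ for some $g\in G$ with $\age(g)\leq 1$.
\end{lem}

\begin{proof}
Extend $\ord_E$ to a valuation $\nu$ of $\C(V)$. As $V\to V/G$ is \'etale in codimension one, the log discrepancy $A(\nu)$ over $V$ is at most $1$. The inertia group of $\nu$ is generated by an element $g$ which multiplies the initial form of every function $f$ by $e^{2\pi i\nu(f)}$. In coordinates diagonalizing $g$ we thus have $\nu(x_j)\equiv a_j$ modulo $\Z$.

The number $A(\nu)-\sum\nu(x_j)$ is the log discrepancy of $\nu$ for the pair consisting of $V$ and the coordinate hyperplanes. It is non-negative, and it is zero only for monomial $\nu$. It is an integer, because the form $dx_1\wedge\cdots\wedge dx_n/x_1\cdots x_n$ is $g$-invariant. If it were positive, we would get $g=1$ and $A(\nu)=1$, so $\nu$ would come from a divisor on $V$, and $E$ would not be exceptional. Hence $\nu$ is monomial and $\sum\nu(x_j)\leq 1$. Again because $E$ is exceptional, no $\nu(x_j)$ equals $1$. Therefore $\nu=\nu_g$.
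\end{proof}

Let $E_1,\ldots,E_m$ be the exceptional prime divisors of a model $X$. Choose $g_1,\ldots,g_m$ as in the lemma and write $\nu_j=\nu_{g_j}$. Consider pairs $(\chi,a)$, where $\chi$ is a character of $G$, $a\in\Q^m$ and $\chi(g_j)=e^{2\pi i a_j}$. Such a pair and a rational semi-invariant $f$ of weight $\chi$ define a divisor on $X$: the strict transform of the divisor of $f$ on $V/G$, plus $\sum(\nu_j(f)-a_j)E_j$. Every divisor arises in this way, and it is principal exactly when the pair is trivial. So these pairs form $\Cl(X)$, and we obtain the description of~\cite{DB,DW,Ya1}:
\begin{equation}\label{eq_cox}
\Cox(X)=\bigoplus_{(\chi,a)}\{f\in\C[V]_\chi\mid \nu_j(f)\geq a_j\text{ for all }j\}\cdot t_1^{a_1}\cdots t_m^{a_m}.
\end{equation}
Here $t_j^{-1}$ is the equation of $E_j$. The \emph{lift} of a nonzero semi-invariant $f$ is the element $f\,t_1^{\nu_1(f)}\cdots t_m^{\nu_m(f)}$.

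The following condition appears, under various names, in~\cite{DG,Ya1,Sch}.

\begin{defn}
A set $B$ of semi-invariants is \emph{adapted} to a set of valuations if every semi-invariant $f$ is a linear combination of monomials $\mu$ in elements of $B$, each of the same weight as $f$ and satisfying $\nu(\mu)\geq\nu(f)$ for all these valuations~$\nu$.
\end{defn}

\begin{lem}\label{lem_adapted}
If $B$ is adapted to $\nu_1,\ldots,\nu_m$, then $\Cox(X)$ is generated by $t_1^{-1},\ldots,t_m^{-1}$ and the lifts of the nonzero elements of $B$.
\end{lem}

\begin{proof}
Take $f\,t^a$ in~\eqref{eq_cox} and write $f$ as in the definition. For each monomial $\mu$ which occurs, $\mu\,t^a$ is the lift of $\mu$ multiplied by $\prod_j(t_j^{-1})^{\nu_j(\mu)-a_j}$. The exponents are non-negative integers.
\end{proof}

\subsection{Tilting bundles}

\begin{notation}\label{setup}
Until the end of section~\ref{determinants}, $X_0=\Spec R$ is a normal affine threefold with $\omega_{X_0}\simeq\O_{X_0}$, and $o\in X_0$ is a point with maximal ideal $\fm$. We assume that $X_0$ has a projective crepant resolution $Y$ with a \emph{tilting bundle} $\cT$. This means that $\Ext^p(\cT,\cT)=0$ for $p>0$, and that a complex $\cE$ of quasi-coherent sheaves with $\RHom(\cT,\cE)=0$ is acyclic. We also assume that $\cT=\bigoplus\cT_i$, where each ring $\End(\cT_i)\otimes_R R/\fm$ is local. A direct sum of copies of the $\cT_i$ will be called a \emph{tautological bundle}.
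\end{notation}

The singularities of $X_0$ are canonical, hence rational and Gorenstein. We identify the smooth locus $X_0^{\reg}$ with its preimage in $Y$, and we fix a generator of $\omega_{X_0}$.

For tautological bundles $\cU$ and $\cW$ of the same rank $r>0$, let $\Det(\cU,\cW)$ be the linear span of the sections $\det\psi$ of $\det\cW\otimes\det\cU^\vee$, where $\psi\in\Hom(\cU,\cW)$. The determinant is the restriction to the diagonal of a symmetric $R$-multilinear map on $\Hom(\cU,\cW)^r$, the \emph{mixed determinant}. By polarization, $\Det(\cU,\cW)$ is also the span of all mixed determinants. In particular it is an $R$-module.

\begin{notation}
For a field $k\supset\C$ put $R_k=\varprojlim\,(R/\fm^N)\otimes_\C k$. The map $R_\fm\to R_k$ is faithfully flat with geometrically regular fibres. Hence $R_k$ is a normal Gorenstein complete local domain of dimension three, and $Y_k=Y\times_{X_0}\Spec R_k$ is regular. Bundles on $Y$ and their pull-backs to $Y_k$ are denoted by the same letters. The bundle $\cT$ remains tilting over $R_k$ and over its localizations. For a scheme over $R_k$, the superscript $\circ$ denotes the complement of the closed fibre.

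A $\C$-derivation $\partial$ of $k$ induces an $R$-linear derivation of $R_k$. It therefore acts on the functions on $Y_k$, and on the sections of any bundle pulled back from $Y$. The same holds for any other variety over $X_0$.
\end{notation}

\begin{lem}\label{lem_resolution}
Let $\Lambda=\End_{Y_k}(\cT)$, and let $F$ be a finitely generated right $\Lambda$-module of depth at least $2$ over $R_k$. Then there are tautological bundles $\cU$, $\cW$ and an exact sequence
$$0\lra\Hom_{Y_k}(\cT,\cU)\lra\Hom_{Y_k}(\cT,\cW)\lra F\lra 0.$$
\end{lem}

\begin{proof}
The ring $\Lambda$ is finite over $R_k$, and each $\End_{Y_k}(\cT_i)$ is local. So every finitely generated projective $\Lambda$-module is a direct sum of modules $\Hom_{Y_k}(\cT,\cT_i)$.

Since $Y_k$ is regular, $F$ has finite projective dimension $p$, see~\cite[Thm.~7.6]{HV}. If $F\neq0$, then $\Ext^p_\Lambda(F,\Lambda)\neq0$. Grothendieck duality for the crepant map $Y_k\to\Spec R_k$ gives $\RHom_{R_k}(\Lambda,R_k)\simeq\Lambda$. Hence $\Ext^p_\Lambda(F,\Lambda)\simeq\Ext^p_{R_k}(F,R_k)$. By local duality this group is zero if $p\geq2$.
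\end{proof}

%%%--------------------------------------------------------------%%%

\section{The matrix of a generic divisor}\label{matrix}

Fix a line bundle $L$ on $Y$ and put $\fa=\Gamma(Y,L)$. The aim of this section is to write a generic element of $\fa$ as a determinant. We are interested in $\fa$ only near $o$, so we may replace $X_0$ by an affine neighbourhood of $o$ whenever this is convenient.

\subsection{The generic divisor}

Since $X_0$ is affine, $\fa$ generates $L$ over $X_0^{\reg}$. Subtracting the fixed part from $L$ changes neither $\fa$ nor $L|_{X_0^{\reg}}$. We therefore assume that $L$ has no fixed component.

\begin{lem}\label{lem_Z}
After shrinking $X_0$ there are a smooth variety $Z$, a projective morphism $Z\to Y$ which is an isomorphism away from the fibre over $o$, and an invertible subsheaf $M$ of the pull-back of $L$, such that $\fa$ generates $M$ and
$$\Gamma(Z,M\otimes\omega_Z)=\fa.$$
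\end{lem}

\begin{proof}
Localize at a point of codimension two in $X_0$. Then $Y$ becomes a resolution of a rational surface singularity. The bundle $L$ has non-negative degree on the exceptional curves, since none of them is fixed. So $L$ is generated by its sections there, by~\cite[Thm.~12.1]{Li1}. Thus the base locus of $L$ lies over a finite set, and we may assume that it lies over $o$.

Let $Z\to Y$ be a principalization of the base ideal, and let $M$ be the subsheaf generated by $\fa$. Since $\omega_Y$ is trivial, $\omega_Z=\O_Z(K_Z)$ with $K_Z$ effective and exceptional over $Y$. As $K_Z$ is effective, $\fa\subset\Gamma(Z,M\otimes\omega_Z)$. Conversely, a section of $M\otimes\omega_Z$ gives a section of $L$ outside a subset of codimension two in $Y$, so it belongs to $\fa$.
\end{proof}

\begin{constr}
Choose elements $f_1,f_2,\ldots$ of $\fa$ by lifting bases of the spaces $\fm^N\fa/\fm^{N+1}\fa$ for $N\geq0$. For every field $k\supset\C$, the elements of $\fa\otimes R_k$ are the series $\sum c_jf_j$ with $c_j\in k$. Let $b_1,b_2,\ldots$ be indeterminates, let $k_0$ be the algebraic closure of $\C(b_1,b_2,\ldots)$, and put
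$$f=\sum_j b_jf_j.$$
For an algebraically closed field $k\supset k_0$, let $D=D_k\subset Z_k$ be the zero scheme of $f$, considered as a section of $M$. Note that $Z_k^\circ=Y_k^\circ$, and that $M=L$ on this open set.
\end{constr}

\begin{lem}\label{lem_D}
The section $f$ and the divisor $D$ have the following properties.
\begin{enumerate}
\item Every element of $\fa\otimes R_k$ equals $\partial f$ for some $\C$-derivation $\partial$ of $k$.
\item The scheme $D$ is regular, its closed fibre has dimension at most one, and $D^\circ$ is finite over $(\Spec R_k)^\circ$.
\item The dualizing sheaf $\omega_D=(M\otimes\omega_Z)|_D$ restricts to $L|_{D^\circ}$, and the map $\fa\otimes R_k\to H^0(D,\omega_D)$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
In characteristic zero a derivation can be prescribed arbitrarily on algebraically independent elements. This gives (1).

Let $p\in D$, and trivialize $M$ near the image of $p$ in $Z$. By (1), and since $\fa$ generates $M$, some $\partial f$ is a unit at $p$. A derivation maps $\fm_p^2$ into $\fm_p$, so $f\notin\fm_p^2$. Hence $D$ is regular, of pure dimension two.

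No nonzero $s\in R$ vanishes on a component of $D$. Otherwise $s=uf^e$ at the generic point of this component, with $u$ a unit and $e\geq1$. Then $\partial s=0$ shows that $f$ divides $\partial f$ for every $\partial$, a contradiction. So no component of $D$ lies in the exceptional locus of $Z_k\to\Spec R_k$. But a surface in the closed fibre of $D$, or the closure of a curve in any other fibre, would be such a component. This proves~(2).

For (3), use the sequence $0\to\omega_Z\to M\otimes\omega_Z\to\omega_D\to0$ on $Z_k$, Lemma~\ref{lem_Z}, and the Grauert--Riemenschneider vanishing $H^1(Z,\omega_Z)=0$.
\end{proof}

\subsection{The generic line bundle}

A $k_0$-derivation $\partial$ of $k$ kills $f$, so it acts on $\O_D$. For a line bundle $\cF$ on $D$ with transition functions $g_{\alpha\beta}$, let
$$\kappa_{\cF}(\partial)\in H^1(D,\O_D)$$
be the class of the cocycle $\partial g_{\alpha\beta}/g_{\alpha\beta}$. This is the Kodaira--Spencer class of $\cF$ in the direction $\partial$.

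\begin{lem}\label{lem_F}
One can choose $k$ and a line bundle $\cF$ on $D=D_k$ so that $\kappa_{\cF}$ is surjective.
\end{lem}

\begin{proof}
Let $C_n\subset D_{k_0}$ be the subscheme defined by $\fm^n$. It is projective over $k_0$, of dimension at most one. By Lemma~\ref{lem_D}(2), the module $H^1(D_{k_0},\O)$ has finite length and surjects onto each $H^1(C_n,\O)$. By the theorem on formal functions we can fix $n$ for which this map is bijective. By flat base change, $H^1(D_k,\O)\to H^1(C_n\otimes k,\O)$ is then bijective for every $k$.

The identity component $P$ of the Picard scheme of $C_n$ is a smooth algebraic group with Lie algebra $H^1(C_n,\O)$, see~\cite[8.2, 8.4]{BLR}. Let $k$ be the algebraic closure of $k_0(P)$. The generic point of $P$ gives a line bundle $\cF_n$ on $C_n\otimes k$. The $k_0$-derivations of $k$ form the tangent space to $P$ at this $k$-point. The Kodaira--Spencer map of $\cF_n$ is the translation of this space to the origin, so it is bijective.

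The obstructions to extending $\cF_n$ to the successive thickenings $C_{n+1}\otimes k,\ldots$ lie in $H^2$ of coherent sheaves on a curve, and so they vanish. By Grothendieck's existence theorem $\cF_n$ extends to a line bundle $\cF$ on $D_k$, which has the required property.
\end{proof}

From now on $k$ and $\cF$ are fixed as in this lemma.

\subsection{The matrix}

\begin{prop}\label{prop_matrix}
There are tautological bundles $\cU$, $\cW$ of the same positive rank, a map $\phi\in\Hom_{Y_k}(\cU,\cW)$, and an exact sequence
\begin{equation}\label{eq_matrix}
0\lra\cU\stackrel{\phi}{\lra}\cW\stackrel{q}{\lra}\cF|_{D^\circ}\lra0
\end{equation}
on $Y_k^\circ$, such that every map on $Y_k^\circ$ from a tautological bundle to $\cF|_{D^\circ}$ lifts to a map to $\cW$ on $Y_k$, uniquely up to maps which factor through $\phi$.

After shrinking $X_0$, there is an isomorphism $\det\cW\otimes\det\cU^\vee\simeq L$ over $X_0^{\reg}$, and $\phi$ can be chosen so that $\det\phi=f$.
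\end{prop}

\begin{proof}
Put $F=H^0(D^\circ,\cT^\vee\otimes\cF)$. By Lemma~\ref{lem_D}(2), the finite $R_k$-algebra $B=H^0(D,\O_D)$ is a product of normal local domains of dimension two, and $D^\circ$ is the complement of the closed points in $\Spec B$. Hence $F$ is a finitely generated reflexive $B$-module, and it has depth at least $2$.

Lemma~\ref{lem_resolution} now gives $\phi$ and $q$, and the lifting property restates the exactness of the sequence in that lemma. Adding $\cT$ to both $\cU$ and $\cW$, we may assume that their ranks are positive. Over an affine open subset of $(\Spec R_k)^\circ$ the scheme $D^\circ$ is affine, so $\RHom(\cT,-)$ takes the complex~\eqref{eq_matrix} to zero. Thus~\eqref{eq_matrix} is exact, and the two ranks are equal.

Since $\cF$ is invertible on $D$, locally on $Y_k^\circ$ the map $\phi$ has the form $\diag(f,1,\ldots,1)$ in suitable bases. So $\det\phi$ has divisor $D^\circ$, and the bundle $\det\cW\otimes\det\cU^\vee\otimes L^{-1}$ is trivial on $Y_k^\circ$. Its sections over $X_0^{\reg}$ form a reflexive $R$-module of rank one, which therefore becomes free over $R_k$. By faithful flatness it is free near $o$. This gives the isomorphism.

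Both $\det\phi$ and $f$ have divisor $D^\circ$ on $Y_k^\circ$. So the isomorphism extends over $Y_k^\circ$, and $\det\phi=uf$ with $u\in R_k^*$. The unit $u$ has roots of all orders in $R_k$, so we can rescale $\phi$ to get $u=1$.
\end{proof}

%%%--------------------------------------------------------------%%%

\section{Linear systems as spaces of determinants}\label{determinants}

We now prove that $\phi$ is a generic map from $\cU$ to $\cW$, up to automorphisms of these bundles. It will follow that the vanishing of $f$ along the exceptional divisors is shared by the determinants of all such maps.

\subsection{Deformations of the matrix}

The first order deformations of $\phi$, modulo trivial ones, form the module
$$E=\Hom_{Y_k}(\cU,\cW)\big/\big(\End_{Y_k}(\cW)\circ\phi+\phi\circ\End_{Y_k}(\cU)\big).$$
Applying $\sHom(-,\cF)$ to~\eqref{eq_matrix} we get a sequence of vector bundles on $D^\circ$,
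\begin{equation}\label{eq_four}
0\lra\O_{D^\circ}\stackrel{q}{\lra}\sHom(\cW,\cF)\stackrel{\circ\,\phi}{\lra}\sHom(\cU,\cF)\stackrel{\tau}{\lra}L|_{D^\circ}\lra0,
\end{equation}
where $\tau(q\circ\psi)=\tr(\adj(\phi)\circ\psi)|_{D^\circ}$ and $\adj$ denotes the adjugate matrix. The local form $\diag(f,1,\ldots,1)$ of $\phi$ shows that $\tau$ is well defined and that~\eqref{eq_four} is exact.

By the lifting property in Proposition~\ref{prop_matrix}, $E$ is the cokernel of the middle map of~\eqref{eq_four} on global sections. Hence we obtain an exact sequence
$$0\lra E_0\lra E\stackrel{\tau}{\lra}H^0(D^\circ,\omega_D),$$
in which the connecting homomorphism identifies $E_0$ with the kernel of
$$H^1(D^\circ,\O_D)\stackrel{q}{\lra}H^1(D^\circ,\sHom(\cW,\cF)).$$

\begin{lem}\label{lem_E}
The following statements hold.
\begin{enumerate}
\item If $\psi\in E$ and $\xi\in E_0$, then $\tau(\psi)\cdot\xi=0$ in $H^1(D^\circ,\omega_D)$.
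\item The restriction to $D^\circ$ of any element of $H^0(D,\omega_D)$ equals $\tau(\partial\phi)$ for some $\C$-derivation $\partial$ of $k$.
\item The restriction to $D^\circ$ of any element of $H^1(D,\O_D)$ lies in $E_0$, and it is the class of $\partial\phi$ for some $k_0$-derivation $\partial$ of $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Multiplication by $\tau(\psi)$ is the composition
$$\O_{D^\circ}\stackrel{q}{\lra}\sHom(\cW,\cF)\stackrel{\circ\,\psi}{\lra}\sHom(\cU,\cF)\stackrel{\tau}{\lra}L|_{D^\circ},$$
and the first arrow already kills $\xi$.

(2) The formula for the derivative of a determinant gives $\tau(\partial\phi)=\partial f|_{D^\circ}$. Now apply parts (1) and (3) of Lemma~\ref{lem_D}.

(3) Let $\partial$ be a $k_0$-derivation. Then $\partial f=0$, so the class of $\partial\phi$ lies in $E_0$. We compute it. Choose local generators $e_\alpha$ of $\cF$ and define operators $\nabla_\alpha$ on $\cF$ by $\nabla_\alpha(se_\alpha)=\partial(s)e_\alpha$. The differences $\nabla_\alpha-\nabla_\beta$ are functions, and they form a cocycle representing $\pm\kappa_{\cF}(\partial)$. The local maps
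$$u_\alpha=q\circ\partial-\nabla_\alpha\circ q\colon\cW\lra\cF$$
are $\O$-linear. Since $q\circ\phi=0$, they satisfy
$$u_\alpha\circ\phi=q\circ(\partial\phi),\qquad u_\beta-u_\alpha=(\nabla_\alpha-\nabla_\beta)\,q.$$
So the connecting homomorphism sends the class of $\partial\phi$ to $\pm\kappa_{\cF}(\partial)|_{D^\circ}$. We conclude by Lemma~\ref{lem_F}.
\end{proof}

The next lemma says that the two subspaces appearing in (2) and (3) contain each other's annihilators.

\begin{lem}\label{lem_duality}
Let $\cL$ be a line bundle on $D$, let $j\in\{0,1\}$ and let $x\in H^j(D^\circ,\cL)$. Suppose that $x\cdot y=0$ in $H^1(D^\circ,\omega_D)$ for all $y\in H^{1-j}(D,\omega_D\otimes\cL^{-1})$. Then $x$ is the restriction of an element of $H^j(D,\cL)$.
\end{lem}

\begin{proof}
Let $C$ be the closed fibre of $D$, and consider the exact sequence
$$H^j(D,\cL)\lra H^j(D^\circ,\cL)\stackrel{\delta}{\lra}H^{j+1}_C(D,\cL).$$
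We use duality for a regular scheme which is proper over a complete local ring~\cite[p.~188]{Li2}. It says that the pairing
$$H^{j+1}_C(D,\cL)\times H^{1-j}(D,\omega_D\otimes\cL^{-1})\lra H^2_C(D,\omega_D),$$
followed by the trace, identifies the first factor with the Matlis dual of the second. For every $y$ we have $\delta(x)\cdot y=\pm\delta(x\cdot y)=0$. Hence $\delta(x)=0$.
\end{proof}

\begin{prop}\label{prop_generic}
Every $\psi\in\Hom_{Y_k}(\cU,\cW)$ can be written as
$$\psi=\partial\phi+\alpha\circ\phi+\phi\circ\beta,$$
where $\partial$ is a $\C$-derivation of $k$, $\alpha\in\End_{Y_k}(\cW)$ and $\beta\in\End_{Y_k}(\cU)$.
\end{prop}

\begin{proof}
By parts (1) and (3) of Lemma~\ref{lem_E}, the section $\tau(\psi)$ annihilates the image of $H^1(D,\O_D)$. By Lemma~\ref{lem_duality} it extends to a section of $\omega_D$ on $D$. So $\tau(\psi)=\tau(\partial_1\phi)$ for some derivation $\partial_1$, by Lemma~\ref{lem_E}(2).

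The class $\xi$ of $\psi-\partial_1\phi$ thus lies in $E_0$. By parts (1) and (2) of Lemma~\ref{lem_E}, it is annihilated by $H^0(D,\omega_D)$. By Lemma~\ref{lem_duality} it comes from $H^1(D,\O_D)$. So $\xi$ is the class of $\partial_2\phi$ for some derivation $\partial_2$, by Lemma~\ref{lem_E}(3). Take $\partial=\partial_1+\partial_2$.
\end{proof}

\subsection{The determinantal description}

We can now return from the field $k$ to the complex numbers.

\begin{thm}\label{thm_tilting}
In the situation of Notation~\ref{setup}, let $L$ be any line bundle on $Y$. Then there are tautological bundles $\cU$, $\cW$ of the same positive rank and, after shrinking $X_0$, an isomorphism $\det\cW\otimes\det\cU^\vee\simeq L$ over $X_0^{\reg}$, under which
$$\Gamma(Y,L)_\fm=\Det(\cU\oplus\cE,\cW\oplus\cE)_\fm$$
for every tautological bundle $\cE$, including $\cE=0$. Moreover, for every $N$ the image of the map
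$$\det\colon\Hom(\cU,\cW)\lra\Gamma(Y,L)/\fm^N\Gamma(Y,L)$$
contains a dense open set.
\end{thm}

\begin{proof}
Take $\cU$, $\cW$ and $\phi$ from Proposition~\ref{prop_matrix}. The map $\phi\oplus\mathrm{id}_{\cE}$ also satisfies the conclusions of that proposition, so it suffices to treat $\cE=0$. Both $\fa$ and $\Det(\cU,\cW)$ are submodules of the finitely generated $R$-module $\fb=\Gamma(X_0^{\reg},L)$.

By multilinearity, $f=\det\phi$ lies in $\Det(\cU,\cW)\otimes R_k$. This module is stable under all $\C$-derivations of $k$, so it contains $\fa\otimes R_k$ by Lemma~\ref{lem_D}(1). Faithful flatness gives $\fa_\fm\subset\Det(\cU,\cW)_\fm$.

For the opposite inclusion, fix $N$ and put $A_N=\Hom(\cU,\cW)\otimes_R R/\fm^N$. The determinant induces a polynomial map of finite-dimensional complex vector spaces
$$d_N\colon A_N\lra\fb/(\fa+\fm^N\fb).$$
The matrix $\phi$ defines a $k$-point of $A_N$ at which $d_N$ vanishes. Let $\Gamma_N$ be the group of units of the algebra $(\End\cW\times\End\cU)\otimes_R R/\fm^N$. It acts on $A_N$, and it preserves the zero set of $d_N$, because the determinant of an endomorphism belongs to $R$.

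Let $\Sigma\subset A_N$ be the smallest closed $\Gamma_N$-stable subset which has $\phi$ as a $k$-point, with its reduced structure. Then $d_N$ vanishes on $\Sigma$. The singular locus of $\Sigma$ is a smaller closed $\Gamma_N$-stable subset, so $\phi$ is a smooth point of $\Sigma$. The tangent space at this point contains all vectors $\alpha\circ\phi+\phi\circ\beta$, since $\Sigma$ is $\Gamma_N$-stable. It also contains all vectors $\partial\phi$: if a polynomial $h$ with complex coefficients vanishes on $\Sigma$, then $dh_\phi(\partial\phi)=\partial(h(\phi))=0$. By Proposition~\ref{prop_generic} the tangent space is $A_N\otimes k$. Hence $\Sigma=A_N$ and $d_N=0$.

Thus $\Det(\cU,\cW)\subset\fa+\fm^N\fb$ for every $N$. Krull's intersection theorem gives $\Det(\cU,\cW)_\fm\subset\fa_\fm$.

It follows that the determinant induces a polynomial map $A_N\to\fa/\fm^N\fa$. It sends $\phi$ to $f$, whose coordinates are algebraically independent over $\C$. So this map is dominant.
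\end{proof}

\begin{rem}
All crepant resolutions of $X_0$ are isomorphic in codimension one, so the theorem describes the linear systems on each of them. By~\cite[Thm.~6.3.1]{VdB}, a non-commutative crepant resolution of a threefold $X_0$ gives a crepant resolution with a tilting bundle. Hence the theorem is not limited to quotient singularities, and we use this generality below.
\end{rem}

%%%--------------------------------------------------------------%%%

\section{Generators of the Cox ring}\label{generators}

For quotients, maps of tautological bundles are equivariant polynomial matrices, and their determinants come from semi-invariants of a quiver. We first explain this, and then read off generators of Cox rings.

\subsection{Equivariant matrices and the McKay quiver}

\begin{notation}\label{cases}
We consider a reductive group $H\subset SL(V)$ and a finite set $I$ of its irreducible representations, in one of the following two cases.
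\begin{enumerate}
\item[(a)] $\dim V=3$, the group $H$ is finite, and $I$ consists of all its irreducible representations.
\item[(b)] $V=V_1\oplus V_2$ is a sum of two $H$-invariant planes, and the identity component of $H$ is $H^0=\{(s,s^{-1})\mid s\in\C^*\}$. The set $I$ consists of the irreducible representations on which $H^0$ acts with weight $0$ or $1$.
\end{enumerate}
Put $R=\C[V]^H$ and $X_0=\Spec R$, and let $o$ be the image of the origin. Below, $U$ and $W$ are direct sums of members of $I$. The space $\Det(U,W)\subset\C[V]$ is defined as in the introduction, with $H$ in place of $G$.
\end{notation}

Let $Q=\Spec\C[V]^{H^0}$. This is $V$ in case (a) and the three-dimensional quadric cone in case (b). The finite group $\overline H=H/H^0$ acts faithfully on $Q$ and preserves its volume form, so it acts freely in codimension one. Hence $X_0=Q/\overline H$ has trivial canonical sheaf. The map $V\to X_0$ is a principal $H$-bundle after removing subsets of codimension at least two from both spaces.

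\begin{lem}\label{lem_BKR}
The variety $X_0$ has a resolution $Y$ with a tilting bundle $\bigoplus_{\rho\in I}\cT_\rho$ as in Notation~\ref{setup}. Here $\cT_\rho$ extends the bundle associated with $\rho$, and $\Hom(\cT_\rho,\cT_{\rho'})$ is the space of equivariant polynomial maps $V\to\Hom(\rho,\rho')$.
\end{lem}

\begin{proof}
Let $\widetilde Q=V$ in case (a). In case (b) let $\widetilde Q=((V_1\setminus0)\times V_2)/H^0$, which is a small resolution of $Q$. Each $\rho\in I$ gives an $\overline H$-equivariant bundle $\cE_\rho$ on $\widetilde Q$. Their sum is a tilting object of the equivariant derived category, because $\O$ in case (a), and $\O\oplus\O(1)$ in case (b), is a tilting bundle on $\widetilde Q$. Equivariant maps between these bundles are equivariant polynomial matrices on $V$.

By~\cite[Thm.~1.2]{BKR}, the $\overline H$-Hilbert scheme $Y$ of $\widetilde Q$ is a projective crepant resolution of $\widetilde Q/\overline H$, and the universal family induces an equivalence between the derived category of $Y$ and the equivariant derived category of $\widetilde Q$. Let $p_1$ and $p_2$ be the projections of this family to $Y$ and $\widetilde Q$. The inverse equivalence sends $\cE_\rho$ to the dual $\cT_\rho$ of $(p_{1*}p_2^*\cE_\rho^\vee)^{\overline H}$. This is a vector bundle, since $p_1$ is finite and flat. Finally, $\End(\cT_\rho)$ is non-negatively graded with $\C$ in degree zero, so it is local modulo $\fm$.
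\end{proof}

The restriction of a line bundle $L$ on $Y$ to $X_0^{\reg}$ is associated with a character $\chi$ of $H$. Thus $\Gamma(Y,L)$ is a subspace of $\C[V]_\chi$. It is graded, because it is defined by orders of vanishing along the exceptional divisors, which are preserved by the scalars.

\begin{thm}\label{thm_quotient}
Let $H$ be as in Notation~\ref{cases}, for instance any finite subgroup of $SL(3,\C)$. For every line bundle $L$ on a crepant resolution $X$ of $X_0$ there are $U$ and $W$ such that
$$\Gamma(X,L)=\Det(U,W)=\Det(U\oplus U',W\oplus U')$$
for every direct sum $U'$ of members of $I$.
\end{thm}

\begin{proof}
We may assume that $X=Y$ and apply Theorem~\ref{thm_tilting}. The isomorphism in that theorem is multiplication by a rational semi-invariant with no zeros or poles near $0\in V$. Such a function has trivial weight, so it is a unit of $R_\fm$. Hence the three spaces in the statement lie in the same $\C[V]_\chi$ and have the same localization at $\fm$. They are graded $R$-modules, so they are equal.
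\end{proof}

The \emph{McKay quiver} of $H$ has $I$ as its set of vertices. The arrows $a$ from $\rho$ to $\rho'$ form a basis of $\Hom_H(V\otimes\rho,\rho')$. We put
$$\Rep=\bigoplus_{a\colon\rho\to\rho'}\Hom_\C(\rho,\rho')$$
and define a linear map $\iota\colon V\to\Rep$ by $\iota(v)_a=a(v\otimes-)$. The group $\prod_{\rho\in I}GL(\rho)$ acts on $\Rep$. For $\theta\in\Z^I$, let $\SI_\theta\subset\C[\Rep]$ be the space of semi-invariants of weight $\prod\det_\rho^{\theta_\rho}$. The \emph{ring of semi-invariants}
$$\SI=\bigoplus_\theta\SI_\theta=\C[\Rep]^{\prod SL(\rho)}$$
is finitely generated by Hilbert's theorem. Note that we impose no relations on the quiver.

\begin{lem}\label{lem_quiver}
The space $\iota^*\SI_\theta$ is the sum of the spaces $\Det(U,W)$ over all pairs with $\dim U=\dim W$ and $[W]-[U]=\theta$.
\end{lem}

\begin{proof}
For any quiver, $\SI_\theta$ is spanned by determinants of square block matrices from $U$ to $W$, with $[W]-[U]=\theta$, whose blocks are linear combinations of paths~\cite{SV,DZ}. It remains to see that the paths from $\rho$ to $\rho'$, evaluated at $\iota(v)$, span all equivariant polynomial maps $V\to\Hom(\rho,\rho')$.

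In case (a) the paths of length $d$ span $\Hom_H(V^{\otimes d}\otimes\rho,\rho')$, by complete reducibility. Evaluating on $v^{\otimes d}$ gives all maps of degree $d$. In case (b) a nonzero equivariant map of bidegree $(d_1,d_2)$ has $d_1-d_2$ equal to the difference of the weights of $\rho'$ and $\rho$. So the same argument applies, with $V^{\otimes d}$ replaced by a tensor product in which $V_1$ and $V_2$ alternate.
\end{proof}

\begin{cor}\label{cor_adapted}
Let $P_1,\ldots,P_s$ be semi-invariants which generate $\SI$. Then the set $\{\iota^*P_1,\ldots,\iota^*P_s\}$ is adapted to the valuations $\nu_h$, where $h$ runs over all elements of $H$ of finite order and age $1$.
\end{cor}

\begin{proof}
First we check that $\nu_h$ restricts on $\C(X_0)$ to $\ord_E$ for an exceptional divisor $E\subset Y$. Choose coordinates which diagonalize $h$ and $H^0$. Then $\nu_h$ induces a toric valuation over $Q$, with log discrepancy $\age(h)=1$. Its centre is not a divisor of $Q$, because at least two exponents of $h$ are nonzero. Its restriction to $\C(X_0)$ takes integer values, since $h\in H$. So it equals $e\cdot\ord_E$, where $e$ is a positive integer and $E$ is an exceptional divisor over $X_0$ of log discrepancy $1/e$. As $Y$ is smooth and crepant, $e=1$ and $E$ lies on $Y$.

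Now let $\sigma\in\C[V]_\chi$ be nonzero, and let $L$ be the line bundle of the strict transform on $Y$ of the divisor of $\sigma$. Then $\Gamma(Y,L)$ contains $\sigma$, and all its elements $\sigma'$ satisfy $\nu_h(\sigma')\geq\nu_h(\sigma)$. Take $U$ and $W$ from Theorem~\ref{thm_quotient} and put $\theta=[W]-[U]$. Any two pairs with difference $\theta$ become isomorphic after adding a suitable common summand to the members of each pair. Adding such a summand can only enlarge $\Det$. Hence Theorem~\ref{thm_quotient} and Lemma~\ref{lem_quiver} give
$$\Gamma(Y,L)=\iota^*\SI_\theta.$$
The right-hand side is spanned by monomials in the $\iota^*P_j$, which proves the claim.
\end{proof}

\subsection{Generators of $\Cox(X)$}

Let $G\subset GL(V)$ be a finite small group. Assume that $V=V'\oplus V''$, where $V''$ is a sum of characters with corresponding coordinates $z_1,\ldots,z_l$, and $V'$ is either three-dimensional or a sum of two invariant planes. This holds for every $G$ if $\dim V=3$, and for every reducible $G$ if $\dim V=4$.

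Let $T$ be the torus of scalars on $V'$ in the first case, and the torus of scalars on each of the two planes in the second. Let $G'$ be the image of $G$ in $GL(V')$, and put
$$H=G'T\cap SL(V').$$
Then $H$ and $V'$ are as in Notation~\ref{cases}, and $HT=G'T$. The torus $T$ acts on the space $\Rep$ of $H$ by rescaling the arrows, and $\iota\colon V'\to\Rep$ is $T$-equivariant. So $\SI$ can be generated by semi-invariants which are eigenvectors of $T$. We call such semi-invariants \emph{homogeneous}.

\begin{thm}\label{thm_generators}
Let $G$ and $H$ be as above, and let $X$ be a minimal model, a crepant resolution, or any other model of $V/G$. Let $P_1,\ldots,P_s$ be homogeneous generators of the ring of semi-invariants of the McKay quiver of $H$. Then the ring $\Cox(X)$, written as in~\eqref{eq_cox}, is generated by
\begin{enumerate}
\item the equations $t_1^{-1},\ldots,t_m^{-1}$ of the exceptional divisors, and
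\item the elements $\sigma\,t_1^{\nu_1(\sigma)}\cdots t_m^{\nu_m(\sigma)}$, where $\sigma$ runs over $z_1,\ldots,z_l$ and the nonzero polynomials among $\iota^*P_1,\ldots,\iota^*P_s$.
\end{enumerate}
If $G\subset SL(3,\C)$, one can also use the McKay quiver of $G$ itself.
\end{thm}

\begin{proof}
The last sentence follows directly from Lemmas~\ref{lem_IR} and~\ref{lem_adapted} and Corollary~\ref{cor_adapted}. In general, by the same lemmas, we have to show that the polynomials in (2) are adapted to the valuations $\nu_g$ with $g\in G$ and $\age(g)\leq1$.

Take such a $g$, and let $a_1,\ldots,a_n$ be the exponents of $g'=g|_{V'}$, where $n=\dim V'$. Put
$$c=\Big(1-\sum a_j\Big)\Big/n\geq0,\qquad h=e^{2\pi ic}g'.$$
The numbers $a_j+c$ are non-negative and add up to $1$. None of them equals $1$, since this would force $c=0$ and $a_j=1$. So they are the exponents of $h$, and $h$ is an element of $H$ of age $1$. For a homogeneous polynomial $\sigma$ on $V'$ we have
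\begin{equation}\label{eq_shift}
\nu_h(\sigma)=\nu_g(\sigma)+c\deg\sigma.
\end{equation}

Decompose a semi-invariant of $G$ into eigenvectors of $T\times(\C^*)^l$. This torus commutes with $G$, so the components have the same $G$-weight, and their valuations $\nu_g$ are at least those of the sum. It is therefore enough to treat the product of a monomial in $z_1,\ldots,z_l$ and a semi-invariant $\sigma\in\C[V']$ of the group $G'T=HT$.

By Corollary~\ref{cor_adapted}, $\sigma$ is a linear combination of monomials $\mu$ in the $\iota^*P_j$ which have the same $H$-weight as $\sigma$ and satisfy $\nu_h(\mu)\geq\nu_h(\sigma)$ for all $h$ as above. We can discard the monomials whose $T$-weight differs from that of $\sigma$. The remaining ones have the same $G$-weight and the same degree as $\sigma$. By~\eqref{eq_shift} they satisfy $\nu_g(\mu)\geq\nu_g(\sigma)$ for all $g\in G$ of age at most $1$.
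\end{proof}

\begin{rem}
For a finite group it is enough to use matrices with entries of degree at most one. Indeed, let $\phi=\phi'+\phi_d$ be equivariant, where $\phi_d$ is its part of top degree $d\geq2$. By Euler's formula $\phi_d=\alpha\circ\beta$, where $\beta(v)\colon U\to V\otimes U$ sends $u$ to $v\otimes u$, and $\alpha$ is equivariant of degree $d-1$. Then
$$\det\phi=\det\begin{pmatrix}\phi'&-\alpha\\ \beta&\mathrm{id}\end{pmatrix},$$
and we can repeat this step. So for $G\subset SL(3,\C)$ the semi-invariants which have to be lifted can be chosen among the polynomials
$$v\longmapsto\det\big(\phi_0+\phi_1(v\otimes-)\big),\qquad\phi_0\in\Hom_G(U,W),\quad\phi_1\in\Hom_G(V\otimes U,W).$$
\end{rem}

\begin{rem}\label{rem_higher}
We do not know whether determinants of equivariant matrices give generators of the Cox ring for every finite group in every dimension. Our argument needs $D$ to be a surface, both to make the reflexive module in Proposition~\ref{prop_matrix} Cohen--Macaulay and to pair $H^0(\omega_D)$ with $H^1(\O_D)$ in Lemma~\ref{lem_duality}.
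\end{rem}

\subsection{Examples}

The first example relates Theorem~\ref{thm_tilting} to a classical result. The second shows how determinants supply semi-invariants which are missed by the generators of $\C[V]^{[G,G]}$. We write $\varepsilon=e^{2\pi i/3}$.

\begin{ex}
Let $G\subset SL(3,\C)$ be generated by the scalar $\varepsilon$. The crepant resolution is the total space of $\O_{\mathbb{P}^2}(-3)$. For $d>0$, the sections of the pull-back of $\O(d)$ are spanned by the forms of degrees $d,d+3,d+6,\ldots$ Let $U$ be the trivial representation of dimension $d$, and let the generator of $G$ act on $W=\C^d$ by $\varepsilon$. An equivariant matrix is then a $d\times d$ matrix whose entries have terms of degrees $1,4,7,\ldots$, and $\Det(U,W)$ is exactly this space of sections. For this shape and $N=1$, the density statement of Theorem~\ref{thm_tilting} says that a general ternary form of degree $d$ is the determinant of a matrix of linear forms, a fact which goes back to Dixon~\cite{Di}.
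\end{ex}

\begin{ex}
Let $G\subset SL(3,\C)$ be the tetrahedral group, generated by $g=\diag(1,-1,-1)$ and the cyclic permutation of the coordinates $x,y,z$. The ring $\C[V]^{[G,G]}$ is generated by $xyz$ and the semi-invariants
$$q_j=x^2+\varepsilon^jy^2+\varepsilon^{2j}z^2,\qquad j=0,1,2.$$
The element $g$ has age $1$, with $\nu_g(x)=0$ and $\nu_g(y)=\nu_g(z)=\frac12$. All monomials of degree four in these generators have $\nu_g=0$. However, the semi-invariants
$$r_j=y^2z^2+\varepsilon^jz^2x^2+\varepsilon^{2j}x^2y^2$$
have $\nu_g(r_j)=1$. So the lifts of $xyz,q_0,q_1,q_2$ and the equations of the exceptional divisors do not generate the Cox ring of a crepant resolution. The polynomials $r_j$ are determinants:
$$\det\begin{pmatrix}x&\varepsilon y&\varepsilon^2z\\ x&\varepsilon^2y&\varepsilon z\\ yz&\varepsilon^jzx&\varepsilon^{2j}xy\end{pmatrix}=(\varepsilon^2-\varepsilon)\,r_j.$$
This is an equivariant matrix with $U=V$ and $W$ a sum of three characters. In every equivariant matrix of this shape the entries of the last two columns change sign under $g$. Hence $\nu_g\geq1$ on the whole of $\Det(U,W)$. The vanishing of $r_j$, which looks like a cancellation in terms of $q_0,q_1,q_2$, is forced by the shape of the matrix.
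\end{ex}

%%%--------------------------------------------------------------%%%

\end{document}
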